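\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage{geometry}
\def\End{\mathrm{End}\,}
\def\Hom{\mathrm{Hom}}
\def\GL{\mathrm{GL}}
\def\Lie{\mathrm{Lie}\,}
\def\Ad{\mathrm{Ad}}
\def\tr{\mathbin{\triangleright}}
\def\g{\mathfrak g}
\def\n{\mathfrak n}
\def\dd{\mathfrak d}
\def\cc{\mathfrak c}
\def\cO{\mathcal O}
\def\cI{\mathcal I}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}

\begin{document}

\begin{center}
{\Large
Finite-dimensional enveloping Rota---Baxter algebras\\
of pre-Lie and post-Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Ado problem for pre-Lie and post-Lie algebras is solved in
characteristic zero. A finite-dimensional pre-Lie algebra embeds into a
finite-dimensional preassociative algebra (equivalently, associative
Rota---Baxter algebra of weight zero) if and only if its formal group law
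is rational. A similar rationality criterion is proved for post-Lie
algebras. When it holds, the enveloping algebra can be taken to be a full
matrix algebra decomposed into a direct sum of two subalgebras.
\end{abstract}

\section*{Introduction}

Let $A$ be an algebra over a field $\Bbbk$ and let $\lambda\in\Bbbk$.
A Rota---Baxter operator (RB-operator) of weight $\lambda$ is a linear map
$R\colon A\to A$ such that
\begin{equation}\label{eq:RB}
R(x)R(y)=R\bigl(R(x)y+xR(y)+\lambda xy\bigr),\quad x,y\in A.
\end{equation}
The pair $(A,R)$ is then an RB-algebra. The notion goes back to
G.~Baxter \cite{Baxter}.

Pre-Lie algebras appeared in 1963 in the work of E.B.~Vinberg
\cite{Vinberg} and M.~Gerstenhaber \cite{Gerst}, and post-Lie algebras were
defined by B.~Vallette \cite{Vallette} in 2007. They describe locally simply
transitive affine actions on vector spaces and on Lie groups
\cite{Burde,BDV}. Their associative counterparts are the preassociative
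(dendriform) algebras of J.-L.~Loday \cite{Loday} and the postassociative
(tridendriform) algebras of J.-L.~Loday and M.~Ronco \cite{LR}.
The constructions of M.~Aguiar \cite{Aguiar} and K.~Ebrahimi-Fard
\cite{Fard}, followed by taking commutators, give two chains of functors
$$
\mathrm{RB}_0\mathrm{As}\to\mathrm{preAs}\to\mathrm{preLie},\qquad
\mathrm{RB}_1\mathrm{As}\to\mathrm{postAs}\to\mathrm{postLie}.
$$

For a functor of this kind there are three standard questions
\cite[\S4.3]{GK14}: the embedding problem, the
Poincar\'e---Birkhoff---Witt (PBW) problem, and the Ado problem.
The last one asks whether a finite-dimensional algebra has a
finite-dimensional enveloping algebra.

For the first functor of each chain, all three are settled. In 2013,
V.~Gubarev and P.~Kolesnikov \cite{GK13} embedded every pre- or postalgebra
into an RB-algebra of twice its dimension. In 2017, V.~Gubarev \cite{Gub17}
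described the universal enveloping RB-algebras of preassociative and
postassociative algebras and answered the PBW question for them.

For the second functor, the embedding and PBW theorems were proved by
V.~Gubarev \cite{GubPBW}, V.~Dotsenko and P.~Tamaroff \cite{DT}, and
V.~Dotsenko \cite{Dots}. In 2026, V.~Gubarev \cite{Gub26} showed that the
Ado theorem fails for both pre-Lie and post-Lie algebras in dimension two.
He also found a necessary condition: if $x\tr x=x$ and $x\tr y=\mu y$ for
nonzero $x,y$, then a finite-dimensional enveloping algebra can exist only
for $\mu\in\mathbb Z$. This leaves two problems.

\textbf{Problem 1}.
Determine the pre-Lie algebras that embed into finite-dimensional
preassociative algebras.

\textbf{Problem 2}.
Determine the post-Lie algebras that embed into finite-dimensional
postassociative algebras.

We solve both problems over a field of characteristic zero. A pre-Lie
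algebra $L$ carries the formal group law of A.A.~Agrachev and
R.V.~Gamkrelidze \cite{AG},
$$
y\circ z=y+z+y\tr z+\tfrac12\bigl(y\tr(y\tr z)-(y\tr y)\tr z\bigr)+\ldots
$$
Theorem 2 says that a finite-dimensional $L$ has a finite-dimensional
enveloping preassociative algebra \emph{if and only if this series is a
rational function}. Theorem 3 gives the corresponding criterion for
post-Lie algebras. For example, the Ado theorem holds for the pre-Lie
algebra of every simply transitive unipotent affine action. It fails for the
post-Lie algebra of the QR-decomposition of $\mathfrak{sl}_n$, $n\geq3$.

Necessity is the easy direction. It rests on the fact that factorization in
an associative RB-algebra is a linear problem, an idea of F.V.~Atkinson
\cite{Atk} whose preassociative form is due to K.~Ebrahimi-Fard and
D.~Manchon \cite{EFM}. For sufficiency we use two classical tools: the
presentation of rational expressions in the form $\beta P^{-1}\alpha$
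(see \cite[Ch.~7]{Cohn}), and the compactification of a linear group by
means of exterior powers (complete collineations, see \cite{DCP}).
The proof gives no explicit bound for the dimension of the enveloping
algebra.

Definitions and known results are collected in \S1. Pre-Lie algebras are
treated in \S2, where the main lemmas are proved in a form that covers both
cases. Post-Lie algebras are treated in \S3.

\section{Preliminaries}

From now on, $\Bbbk$ is algebraically closed of characteristic zero, and
pre-Lie algebras, post-Lie algebras and modules are finite-dimensional.
Algebraic closedness is no restriction for Problems 1 and 2. Indeed,
a finite-dimensional enveloping algebra over the algebraic closure of a
field is defined, together with the embedding, over a finite extension.
Restriction of scalars then gives one over the original field.

\subsection{RB-operator}

{\bf Example 1}.
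If an algebra $A$ is the direct sum of subspaces $A_0,A_1$ and both are
subalgebras, then $R(a_0+a_1)=-a_0$ is an RB-operator of weight~1.
Such operators are called \emph{splitting}.

\subsection{Preassociative and postassociative algebras}

A postassociative algebra has three bilinear operations
$\succ,\prec,\cdot$ such that, with $a*b=a\succ b+a\prec b+a\cdot b$,
\begin{gather}
(a*b)\succ c=a\succ(b\succ c),\quad
(a\succ b)\prec c=a\succ(b\prec c),\notag\\
(a\prec b)\prec c=a\prec(b*c),\label{eq:preAs}
\end{gather}
and
\begin{gather*}
(a\succ b)\cdot c=a\succ(b\cdot c),\quad
(a\prec b)\cdot c=a\cdot(b\succ c),\\
(a\cdot b)\prec c=a\cdot(b\prec c),\quad
(a\cdot b)\cdot c=a\cdot(b\cdot c).
\end{gather*}
The product $*$ is associative. Preassociative algebras are those in which
the operation $\cdot$ is zero, so they are defined by the three identities
\eqref{eq:preAs}.

An associative RB-algebra of weight 0 is preassociative with
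$a\succ b=R(a)b$ and $a\prec b=aR(b)$. In weight 1, these operations and
$a\cdot b=ab$ make it postassociative.

{\bf Theorem 1} \cite{GK13}.
Let $T$ be a pre- or postassociative algebra and let $T'$ be a copy of~$T$.
The products
$$
ab=a*b,\quad ab'=(a\succ b)',\quad a'b=(a\prec b)',\quad a'b'=(a\cdot b)'
$$
make $\widehat T=T\oplus T'$ an associative algebra. Put $\lambda=0$ in the
first case and $\lambda=1$ in the second. Then $R(a')=a$,
$R(a)=-\lambda a$ is an RB-operator of weight $\lambda$, and $a\mapsto a'$
embeds $T$ into $\widehat T$.

Note that $\widehat T$ is the direct sum of its subalgebras $T_0=T$ and
$T_1=\{a+a'\mid a\in T\}$.

\subsection{Pre-Lie and post-Lie algebras}

A post-Lie algebra $L$ is a Lie algebra $\n=(L,\{\,,\})$ with a product
$\tr$ such that the operators $D_x\colon y\mapsto x\tr y$ are derivations of
$\n$ and
$$
[D_x,D_y]=D_{[x,y]},\qquad [x,y]:=\{x,y\}+x\tr y-y\tr x.
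$$
Then $\g=(L,[\,,])$ is also a Lie algebra. Pre-Lie algebras are the post-Lie
algebras with $\{\,,\}=0$. A postassociative algebra is post-Lie, and a
preassociative algebra is pre-Lie, with respect to
$$
\{a,b\}=a\cdot b-b\cdot a,\qquad a\tr b=a\succ b-b\prec a.
$$
All embeddings of $L$ below refer to these operations.

The \emph{double} of $L$ is the Lie algebra $\dd=\n\rtimes\g$. The formulas
$x_0=(0,x)$ and $x_1=(x,x)$ define two homomorphisms $\g\to\dd$.

In exponentials, $x$ will be the generic element of a Lie algebra, with
formal coordinates $\xi=(\xi_1,\xi_2,\ldots)$. Given matrices $a,b$ over
$\Bbbk[[\xi]]$, we say that $a$ is \emph{rational in} $b$ if the entries of
$a$ lie in the field generated over $\Bbbk$ by the entries of $b$.

Let $L$ be pre-Lie. Then $\g$ has a faithful representation $\rho$ on
$L^\#=\Bbbk v\oplus L$, given by $\rho(x)v=x$ and $\rho(x)y=x\tr y$. Put
$$
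\pi(x)=e^{\rho(x)}v-v=\frac{e^{D_x}-1}{D_x}\,x=x+\tfrac12\,x\tr x+\ldots
$$
This is an invertible formal change of coordinates. The \emph{formal group
law} of $L$ is defined by $\pi(x)\circ z=\pi(x)+e^{D_x}z$. Thus it is
rational exactly when $e^{D_x}$ is rational in $\pi(x)$.

\subsection{Algebraic groups}

Algebraic groups are affine, and their modules are algebraic. A $G$-map is a
homomorphism of $G$-modules. We use the following standard facts; see
\cite{Borel} for background.

G1) Let $\sigma$ be a representation of a Lie algebra $\mathfrak h$ on $W$.
The \emph{hull} $G$ of $\sigma(\mathfrak h)$ is the smallest closed subgroup
of $\GL(W)$ whose Lie algebra contains $\sigma(\mathfrak h)$. It is
connected, and a regular function on $\GL(W)$ vanishes on $G$ if and only if
it vanishes at the formal point $e^{\sigma(x)}$. (The functions vanishing at
this point form a prime ideal, which is a Hopf ideal by the
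Campbell---Hausdorff formula.) Hence $\mathfrak h$-submodules of $G$-modules
are $G$-submodules, and $\mathfrak h$-maps between $G$-modules are $G$-maps.

G2) An injective homomorphism of algebraic groups is a closed embedding.
An orbit with stabilizer $H$ is isomorphic to $G/H$, and a dense orbit is
open.

G3) A connected algebraic group has finite Picard group \cite{FI}. An
invertible regular function on it with value 1 at the identity is a
character \cite{Ros}.

{\sc Definition}.
A \emph{birational triple} $(G,N,\pi)$ consists of connected algebraic
groups $G$ and $N$, an algebraic action $n\mapsto{}^gn$ of $G$ on $N$ by
automorphisms, and an open embedding of varieties $\pi\colon G\to N$ such
that $\pi(gh)=\pi(g)\,{}^g\pi(h)$.

In this situation $G$ acts on the variety $N$ by
$g\bullet n=\pi(g)\,{}^gn$, and the orbit of $1$ is open and free.
Identify $\Lie G$ with $\Lie N$ by $d\pi$, and let $\tr$ be the differential
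of the action of $G$ on $\Lie N$. Since $g\mapsto(\pi(g),g)$ is a
homomorphism $G\to N\rtimes G$, we obtain a post-Lie algebra with
$\n=\Lie N$, $\g=\Lie G$ and $\dd=\Lie(N\rtimes G)$. We call such post-Lie
algebras \emph{birational}.

\subsection{Coefficient spaces}

A \emph{coefficient space} is a finite-dimensional subspace $C$ of
$\Bbbk[G]$ that is stable under left and right translations. We regard it as
a $G$-module under right translations.

For a $G$-module $E$, let $C(E)$ be the span of the functions
$g\mapsto\langle\varphi,gw\rangle$, where $w\in E$ and $\varphi\in E^*$.
Then $C(E\otimes E')=C(E)C(E')$ and $C(C)=C$. Moreover, $E$ is a submodule
of a finite direct power of $C(E)$, and $C(E)$ is a quotient of a finite
direct power of~$E$. We call $E$ a \emph{$C$-module} if $C(E)\subseteq C$.

The dual space $C^*$ is spanned by the evaluations $\mathrm{ev}_g$ and is an
associative algebra with $\mathrm{ev}_g\mathrm{ev}_h=\mathrm{ev}_{gh}$.
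Its modules are exactly the $C$-modules. We always make $C^*$ a $G$-module
by left multiplication, so that $C(C^*)=C$. If $1\in C$, we call $C$
\emph{unital}. Then the trivial module gives a homomorphism
$\varepsilon\colon C^*\to\Bbbk$.

The method of the paper is the following. The algebra $L$ singles out
certain linear maps between $G$-modules, called arrows. Rationality allows
us to identify any $G$-module with a trivial one by composing and inverting
arrows, but larger modules occur on the way. The main point (Lemma 7) is
that, for a suitable $C$, this can be done for all $C$-modules using
$C$-modules only. The enveloping algebra is then read off from the regular
module $C^*$.

\section{Finite-dimensional enveloping algebra of a pre-Lie algebra}

In this section we solve Problem 1.

{\bf Theorem 2}.
For a finite-dimensional pre-Lie algebra $L$, the following conditions are
equivalent:

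a) $L$ embeds into a finite-dimensional preassociative algebra;

b) the formal group law of $L$ is rational;

c) $\rho(\g)$ is the Lie algebra of a connected closed subgroup
$G\subseteq\GL(L^\#)$ in which the stabilizer of $v$ is trivial;

d) $L$ embeds into a finite-dimensional associative RB-algebra of weight 0.

{\bf Lemma 1}.
Condition a) implies b).

{\sc Proof}.
Let $L\subseteq T$, where $T$ is preassociative of finite dimension. Put
$l_a(c)=a\succ c$ and $r_a(c)=c\prec a$. By \eqref{eq:preAs}, $l$ and $r$
are commuting left and right actions of $(T,*)$. Induction on $m$ gives
$x^{*m}=\sum_{i+j=m-1}l_x^ir_x^j(x)$. Let $a=\sum_{m\geq1}x^{*m}/m!$.
Since $D_x=l_x-r_x$, we get
$$
e^{D_x}=(1+l_a)(1+r_a)^{-1},\qquad
a=\frac{e^{l_x}-e^{r_x}}{l_x-r_x}\,x=e^{r_x}\pi(x)=\pi(x)+\pi(x)\prec a.
$$
The second formula is a system of linear equations for $a$ whose matrix is
the identity at $x=0$. Hence $a$ is rational in $\pi(x)$, and so is
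$e^{D_x}$.

{\bf Lemma 2}.
Condition b) implies c).

{\sc Proof}.
Let $G$ be the hull of $\rho(\g)$. The nonconstant blocks of $e^{\rho(x)}$
are $\pi(x)$ and $e^{D_x}$, and the coordinates of $\pi(x)$ are
algebraically independent. By b) and G1, the orbit map $G\to v+L$ is
birational. So $\dim G=\dim L$. The nonempty fibres of this map are cosets
of the stabilizer, which is therefore trivial.

The next six lemmas will be used in \S3 as well.

{\bf Lemma 3}.
For every birational triple there are a faithful $G$-module $U$ and a
regular map $\Phi_0\colon N\to\End U$ such that $\Phi_0(1)=1$ and
$\Phi_0(g\bullet n)=g\Phi_0(n)$.

{\sc Proof}.
The open set $\pi(G)$ is affine, so its complement is empty or has pure
codimension one. By G3, the complement is the zero set of some
$f_0\in\Bbbk[N]$ with $f_0(1)=1$, and $\chi=f_0\circ\pi$ is a character.
Let $U_0$ be a faithful $G$-module. Then
$U=(\Bbbk\oplus U_0)\otimes\chi^q$ is faithful for every $q$. Since
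$\Bbbk[\pi(G)]=\Bbbk[N][f_0^{-1}]$, for large $q$ the map
$\pi(g)\mapsto g|_U$ extends to $N$. The required identity holds on
$\pi(G)$, hence everywhere.

{\sc Definition}.
Let $G$ be a connected algebraic group. A \emph{system of arrows} assigns to
each unital coefficient space $C$ a class of linear maps between
$C$-modules, called \emph{$C$-arrows}, so that

A1) $G$-maps between $C$-modules are $C$-arrows, block matrices of
$C$-arrows are $C$-arrows, and $C$-arrows are $C'$-arrows for
$C'\supseteq C$.

A linear map between $C$-modules is \emph{$C$-realizable} if it equals
$\beta P^{-1}\alpha$, where $P$ is a bijective $C$-arrow and $\alpha,\beta$
are $G$-maps. This applies to vectors of $E$, viewed as maps $\Bbbk\to E$,
and to linear functionals. A $C$-module $E$ is \emph{$C$-trivial} if there
is a $C$-realizable bijection from a trivial module $\Bbbk^r$ onto $E$.

{\bf Lemma 4}.
a) $C$-arrows are $C$-realizable. Sums, compositions and block matrices of
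$C$-realizable maps are $C$-realizable, and so is the inverse of a
$C$-realizable bijection.

b) A $C$-module is $C$-trivial if and only if all its vectors are
$C$-realizable, and if and only if all functionals on it are
$C$-realizable.

c) Finite direct sums, submodules and quotients of $C$-trivial modules are
$C$-trivial. A $C$-module $E$ is $C$-trivial if and only if $C(E)$ is.

{\sc Proof}.
a) Let $S$ be an arrow and let $T_i=\beta_iP_i^{-1}\alpha_i$. To realize
$S$, $T_1+T_2$, $T_2T_1$ and $T_1^{-1}$, use respectively the arrows
$$
\begin{pmatrix}1&0\\ S&1\end{pmatrix},\quad
\begin{pmatrix}P_1&0\\ 0&P_2\end{pmatrix},\quad
\begin{pmatrix}P_1&0\\ -\alpha_2\beta_1&P_2\end{pmatrix},\quad
\begin{pmatrix}P_1&\alpha_1\\ \beta_1&0\end{pmatrix}.
$$
The inverses of the first and third have lower left blocks $-S$ and
$P_2^{-1}\alpha_2\beta_1P_1^{-1}$. The fourth is bijective when $T_1$ is,
and its inverse has lower right block $-T_1^{-1}$. A block matrix is the sum
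of its blocks composed with inclusions and projections.

b) This follows from a) by choosing a basis.

c) Apply b), using functionals for submodules and vectors for sums and
quotients. The last assertion follows from \S1.5.

In Lemmas 5--7 we fix a system of arrows, $G$-modules $V,V',U$, a vector
$v\in V$ and a polynomial map $\Phi\colon V\to\End U$. We write $\Lambda V$
for the exterior algebra, put $F=\Lambda V\oplus\Lambda V'$, and assume:

A2) $U$ is faithful, $\Phi(gw)=g\Phi(w)$, $\Phi(v)=1$, and $G$ acts on $V$
with determinant~1;

A3) if $B$ is a $G$-module and $F\otimes B$ is a $C$-module, then the
operator $w\otimes b\mapsto(v\wedge w)\otimes b$ on $\Lambda V\otimes B$ is
$C$-realizable, and there is a $C$-realizable bijection
$\Lambda V\otimes B\to\Lambda V'\otimes B$.

Put $n=\dim V$ and $f=\det\Phi$. Thus $f(v)=1$.

{\bf Lemma 5}.
Every $G$-module $B$ is $C$-trivial for all sufficiently large $C$.

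{\sc Proof}.
In this proof $C$ is enlarged finitely many times. The component
$\Lambda^0V\to\Lambda^1V$ of A3 shows that $b\mapsto v\otimes b$ is
realizable for every module. By iteration, so is
$b\mapsto v^{\otimes d}\otimes b$. An equivariant polynomial map
$\psi\colon V\to E$ has the form $\psi(w)=\sum_d\psi_d(w^{\otimes d})$ with
$G$-maps $\psi_d$. Hence the map $B\to E\otimes B$,
$b\mapsto\psi(v)\otimes b$, is realizable.

Taking $B=\Bbbk$ and $\psi(w)=\Phi(w)u_1\otimes\ldots\otimes\Phi(w)u_p$, we
see that $U^{\otimes p}$ is $C$-trivial. Let $\delta=\det U$. Taking
$\psi=f^q$, we get a realizable bijection $B\to\delta^q\otimes B$. By G2,
the algebra $\Bbbk[G]$ is generated by $C(U)$ and $\delta^{-1}$. So for some
$q$ the space $C(\delta^q\otimes B)$ lies in a finite sum of the spaces
$C(U^{\otimes p})$. Lemma 4 completes the proof.

Let $X$ be the closure of $G$ in
$$
\mathbb P(\End F)\times\prod_{i=0}^n\mathbb P(\End\Lambda^iV).
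$$
The group $G\times G$ acts on $X$ by left and right multiplication. We write
the points of $X$ as $p=(a;b_0,\ldots,b_n)$. The matrix $a$ is block
diagonal, with a block $a_i$ on each $\Lambda^iV$ and a block $a'$ on
$\Lambda V'$. By A2, the module $V$ is faithful and unimodular, so $G$ is
closed in $\End V$. Therefore $C(V)$ generates $\Bbbk[G]$, and $G$ is the
open subset $\{a_0\neq0\}$ of $X$.

{\bf Lemma 6}.
Let $Y\subseteq X\setminus G$ be closed and irreducible, and suppose that
not all $a_i$ vanish identically on $Y$. Let $j$ be the least and $k$ the
greatest index of a block $a_i$ that does not. Then at least one of the
following holds:

(I) $j\geq1$, and $b_j(v\wedge\Lambda^{j-1}V)\neq0$ at every point of $Y$;

(II) $k<n$, and $v\wedge b_k(\Lambda^kV)\neq0$ at every point of $Y$.

{\sc Proof}.
Define two subsets of $Y$. Let $Y_1$ consist of the points for which there
is a subspace $Q\subseteq V$ of codimension $j$ with $f|_Q=0$ and
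$b_j(Q\wedge\Lambda^{j-1}V)=0$. Let $Y_2$ consist of the points for which
there is a subspace $Q'\subseteq V$ of dimension $k$ with $f|_{Q'}=0$ and
$b_k(\Lambda^kV)\subseteq\Lambda^kQ'$. Both sets are closed, since
Grassmannians are complete.

At a point of $Y_1$ we have $v\notin Q$, so $j\geq1$. The nonzero map $b_j$
factors through the line $\Lambda^j(V/Q)$, and $v\wedge\Lambda^{j-1}V$ maps
onto this line. So the inequality in (I) holds there. At a point of $Y_2$ we
have $v\notin Q'$ and $b_k(\Lambda^kV)=\Lambda^kQ'$, which gives $k<n$ and
the inequality in (II). Since $Y$ is irreducible, it suffices to show that
every $p\in Y$ with $a_j\neq0$ and $a_k\neq0$ lies in $Y_1\cup Y_2$.

Choose $g(s)\in G(\Bbbk((s)))$ with limit $p$ at $s=0$. In a basis
$e_1,\ldots,e_n$ of $V$, write the Smith normal form
$$
g(s)|_V=h(s)\,\mathrm{diag}(s^{\mu_1},\ldots,s^{\mu_n})\,h'(s)^{-1},\qquad
\mu_1\leq\ldots\leq\mu_n,
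$$
where $h,h'\in\GL_n(\Bbbk[[s]])$. The order of $g(s)$ on $\Lambda^iV$ is
$\mu_1+\ldots+\mu_i$. As some $a_i$ is nonzero at $p$, the nonzero $a_i$ are
exactly those for which this sum is minimal. Hence $j$ is the number of
negative $\mu_i$, and $k$ is the number of nonpositive ones.

For $i=j$ and $i=k$, it follows that $b_i$ equals
$\Lambda^ih(0)\circ\mathrm{pr}_i\circ\Lambda^ih'(0)^{-1}$, where
$\mathrm{pr}_i$ is the coordinate projection onto
$e_1\wedge\ldots\wedge e_i$. Put
$$
Q=h'(0)\langle e_{j+1},\ldots,e_n\rangle,\qquad
Q'=h(0)\langle e_1,\ldots,e_k\rangle.
$$
If $f$ vanishes on $Q$ or on $Q'$, then $p\in Y_1\cup Y_2$. Suppose that it
vanishes on neither. For $c\in\Bbbk^n$, consider
$$
w(s)=h'(s)\sum_ic_is^{\max(-\mu_i,0)}e_i,\qquad
w'(s)=g(s)w(s)=h(s)\sum_ic_is^{\max(\mu_i,0)}e_i.
$$
As $c$ varies, $w(0)$ runs through $Q$ and $w'(0)$ runs through $Q'$. So we
can choose $c$ with $f(w(0))f(w'(0))\neq0$. Then
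$$
g(s)|_U=\Phi(w'(s))\Phi(w(s))^{-1}
$$
has a limit in $\GL(U)$. Since $G$ is closed in $\GL(U)$, we get $p\in G$,
a contradiction.

{\bf Lemma 7}.
There is a unital coefficient space $C\supseteq C(V)$ such that every
$C$-module is $C$-trivial.

{\sc Proof}.
All sheaves below are coherent subsheaves of the constant sheaf $\Bbbk(G)$
on $X$, and their products are taken in $\Bbbk(G)$. Call such a sheaf a
\emph{lattice} if it is $G\times G$-stable and its restriction to $G$ is
$\cO_G$.

The lattices $\cM_F=C(F)\cO_X$ and $\cM_i=C(\Lambda^iV)\cO_X$ are isomorphic
to the pullbacks of $\cO(1)$ from the factors. The sheaf $\cM_F^{-1}$ is the
ideal defined by $a_0$, with zero set $X\setminus G$. Fix $e\geq1$ so large
that
$$
\cM=\cM_F^{\,e}\cM_0\cM_1\cdots\cM_n\supseteq\cM_F.
$$
The sheaf $\cM$ is ample. For a lattice $\cJ$, put
$\cJ[m]=H^0(X,\cJ\cM^m)$. This is a coefficient space. The spaces
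$C_m=\cO_X[m]$ are unital, increase with $m$, and exhaust $\Bbbk[G]$.

We use Serre's vanishing theorem \cite[III.5.2]{Hart} in the following form.
If $Z\subseteq\Bbbk[G]$ is a finite-dimensional subspace, then
\begin{equation}\label{eq:Serre}
Z\cJ+\cJ'=\cJ''\quad\Longrightarrow\quad
Z\cJ[m]+\cJ'[m]=\cJ''[m]\ \mbox{ for all large } m.
\end{equation}
Here $\cJ'$ may be zero.

For lattices $\cJ'\subseteq\cJ$, write $\cJ\leadsto\cJ'$ if there is $m_0$
with the following property: for all $m\geq m_0$ and all unital
$C\supseteq\cJ[m]$, if $\cJ'[m]$ is $C$-trivial, then so is $\cJ[m]$.
This relation is transitive. By Lemma 4, it persists when $\cJ'$ is enlarged
inside $\cJ$.

Let $Y\subseteq X\setminus G$ be closed and $G\times G$-stable, with ideal
sheaf $\cI_Y$. We claim that
\begin{equation}\label{eq:claim}
\cJ\leadsto\cI_Y\cJ\quad\mbox{for every lattice } \cJ.
\end{equation}
We use Noetherian induction on $Y$, the case $Y=\emptyset$ being trivial.
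The irreducible components of $Y$ are stable because $G\times G$ is
connected. So a reducible $Y$ is a union of two smaller closed stable sets
$Y',Y''$, and
$\cJ\leadsto\cI_{Y'}\cJ\leadsto\cI_{Y''}\cI_{Y'}\cJ\subseteq\cI_Y\cJ$.

Let $Y$ be irreducible. Take $m$ large, take a unital $C\supseteq\cJ[m]$,
and assume that $(\cI_Y\cJ)[m]$ is $C$-trivial. Only finitely many lower
bounds will be imposed on $m$, and none depends on $C$.

Let $E$ be one of the summands $\Lambda^iV$, $\Lambda V$, $\Lambda V'$ of
$F$. The lattice $\cc_E=C(E)\cM_F^{-1}$ is an ideal of $\cO_X$, and its zero
set is the locus where $a$ vanishes on $E$. Put $B=(\cM_F^{-1}\cJ)[m]$.
Then $F\otimes B$ is a $C$-module, so A3 applies to it. By \eqref{eq:Serre},
\begin{equation}\label{eq:CEB}
C(E\otimes B)=C(E)B=(\cc_E\cJ)[m].
\end{equation}
In particular, if $a$ vanishes on $E$ at all points of $Y$, then
$E\otimes B$ is $C$-trivial. We now find a summand $E$ such that
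\begin{equation}\label{eq:goal}
\cc_E\not\subseteq\cI_Y\quad\mbox{and}\quad
(\cc_E\cJ)[m]\ \mbox{is $C$-trivial}.
\end{equation}
By Lemma 6 there are three cases.

\emph{Case 1: all $a_i$ vanish on $Y$.}
Then $a'$ does not vanish on $Y$, and $\Lambda V\otimes B$ is $C$-trivial.
By A3, so is $\Lambda V'\otimes B$. Thus $E=\Lambda V'$ satisfies
\eqref{eq:goal}.

\emph{Case 2: condition} (I) \emph{holds.}
Take $E=\Lambda^jV$, so that $\cc_E=\cM_j\cM_F^{-1}$. Let
$Z\subseteq C(E)$ be spanned by the functions
$g\mapsto\langle\varphi,g(v\wedge w)\rangle$, where $\varphi\in E^*$ and
$w\in\Lambda^{j-1}V$. By (I), $Z$ generates $\cM_j$ at every point of $Y$,
that is, $Z\cO_X+\cI_Y\cM_j=\cM_j$. Multiplying by $\cM_F^{-1}\cJ$ and using
\eqref{eq:Serre}, we obtain
\begin{equation}\label{eq:ZB}
C'=ZB+C'',\qquad C':=(\cc_E\cJ)[m],\quad C'':=(\cI_Y\cc_E\cJ)[m].
\end{equation}
The submodule $C''$ lies in $(\cI_Y\cJ)[m]$, so it is $C$-trivial, and its
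vectors are realizable in $C'$. By the choice of $j$, the module
$\Lambda^{j-1}V\otimes B$ is $C$-trivial. By A3, all vectors
$(v\wedge w)\otimes b$ of $E\otimes B$ are realizable. For $\varphi\in E^*$,
the formula $u\otimes b\mapsto\langle\varphi,gu\rangle b(g)$ defines a
$G$-map $E\otimes B\to C'$. Hence the vectors of $ZB$ are realizable in
$C'$ too. By \eqref{eq:ZB} and Lemma 4, $C'$ is $C$-trivial.

\emph{Case 3: condition} (II) \emph{holds.}
Take $E=\Lambda^kV$. Let $Z\subseteq C(E)$ be spanned by the functions
$g\mapsto\langle\varphi,v\wedge gw\rangle$, where
$\varphi\in(\Lambda^{k+1}V)^*$ and $w\in E$. By (II), $Z$ generates $\cM_k$
at every point of $Y$, so \eqref{eq:ZB} holds again. This time we view the
elements of $C'$ as functionals on the module $(C')^*$.

Those from $C''$ factor through the $C$-trivial quotient $(C'')^*$, so they
are realizable. The element $\langle\varphi,v\wedge gw\rangle b(g)$ of $ZB$
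is the composition
$$
(C')^*\to E\otimes B\to\Lambda^{k+1}V\otimes B\to\Bbbk.
$$
The first map is $\mathrm{ev}_g\mapsto gw\otimes gb$, a well-defined $G$-map
by \eqref{eq:CEB}. The second is multiplication by $v$, realizable by A3.
The third is $\varphi\otimes\mathrm{ev}_1$. It is realizable because
$\Lambda^{k+1}V\otimes B$ is $C$-trivial by the choice of $k$. So all
functionals on $(C')^*$ are realizable. By Lemma~4, $(C')^*$ and $C'$ are
$C$-trivial.

This proves \eqref{eq:goal}. By \eqref{eq:Serre}, the space
$((\cc_E+\cI_Y)\cJ)[m]$ is a sum of two $C$-trivial submodules, so it is
$C$-trivial. The zero set $Y'$ of $\cc_E+\cI_Y$ is a proper closed stable
subset of $Y$, and $\cI_{Y'}^{\,t}\subseteq\cc_E+\cI_Y$ for some $t$. Thus
$(\cI_{Y'}^{\,t}\cJ)[m]$ is $C$-trivial. The inductive hypothesis, applied
$t$ times, gives $\cJ\leadsto\cI_{Y'}^{\,t}\cJ$. Hence $\cJ[m]$ is
$C$-trivial, and \eqref{eq:claim} is proved.

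Now let $Y=X\setminus G$. Some power of $\cI_Y$ lies in the ideal
$\cM^{-1}$, so $\cO_X\leadsto\cM^{-1}$. Thus there is $m_0$ such that, for
$m>m_0$ and $C\supseteq C_m$, the $C$-triviality of $C_{m-1}$ implies that
of $C_m$. By Lemma 5, there is $m_1>m_0$ such that $C_{m_0}$ is $C$-trivial
for $C=C_{m_1}$. Then $C_{m_0+1},\ldots,C_{m_1}=C$ are $C$-trivial in turn.
By Lemma 4, so is every $C$-module.

{\bf Lemma 8}.
Let $C$ be unital, let $K$ be a $C$-module and let $u\in K$. Suppose that
there is a $G$-map $\beta\colon K\to C^*$ with $\beta(u)=1$. Then the image
of $C^*$ in $\End K$ lies in a subalgebra $S$ for which the map $S\to K$,
$s\mapsto su$, is bijective.

{\sc Proof}.
We have $K=C^*u\oplus\ker\beta$ and $C^*u\cong C^*$. For $w\in\ker\beta$,
define $t_w\in\End K$ by $t_w(z)=\varepsilon(\beta(z))w$. For $a\in C^*$ we
get
$$
at_w=t_{aw},\qquad t_wa=\varepsilon(a)t_w,\qquad t_wt_{w'}=0.
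$$
So the operators $a+t_w$ form a subalgebra, and $(a+t_w)u=au+w$.

{\sc Proof of Theorem 2}.
Conditions a) and d) are equivalent by \S1.2. In view of Lemmas 1 and 2, it
remains to deduce a) from c).

Under c), the group $G$, the vector group $N=L$ and the map $\pi(g)=gv-v$
form a birational triple. Take $U$ and $\Phi_0$ from Lemma 3. Put
$V=V'=L^\#\oplus(\det L^\#)^{-1}$ and, for some $d\geq\deg\Phi_0$,
$$
\Phi(tv+y+z)=t^d\,\Phi_0(y/t),\qquad
t\in\Bbbk,\ y\in L,\ z\in(\det L^\#)^{-1}.
$$
This polynomial map satisfies A2.

For $C$-modules $K,K'$, the algebra $\g$ acts on $\Hom(K,K')$ by
$x.P=x_{K'}P-Px_K$. Call $P$ a $C$-arrow if
\begin{equation}\label{eq:arrow}
x.(y.P)=(x\tr y).P,\qquad x,y\in L.
\end{equation}
This condition is satisfied by $G$-maps and can be checked blockwise, so A1
holds. The vector $v$ satisfies the same equations, and
$w\mapsto(w\wedge{-})\otimes1$ is a $G$-map $V\to\End(\Lambda V\otimes B)$.
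Hence multiplication by $v$ is an arrow, and A3 holds.

Take $C$ from Lemma 7. The vector $1\in C^*$ is $C$-realizable. So there are
a bijective $C$-arrow $P\colon K\to K'$, a $G$-fixed vector $b\in K'$ and a
$G$-map $\beta\colon K\to C^*$ such that $\beta(u)=1$ for $u=P^{-1}b$.
Let $S\subseteq\End K$ be given by Lemma 8, and let
$S'=\{t\in\End K'\mid tb=0\}$. Consider the map
$$
\partial\colon S\times S'\to T:=\Hom(K,K'),\qquad \partial(s,t)=tP-Ps.
$$
If $\partial(s,t)=0$, then $Psu=tb=0$, so $s=0$ and $t=0$. With $r=\dim K$,
we have $\dim S=r$ and $\dim S'=r^2-r$. Hence $\partial$ is bijective.

For $a=\partial(s,t)$ and $c\in T$, define $a\succ c=tc$ and $c\prec a=cs$.
Then
$$
\partial(s,t)*\partial(s',t')=t(t'P-Ps')+(tP-Ps)s'=\partial(ss',tt').
$$
The identities \eqref{eq:preAs} now follow from associativity of
composition, so $T$ is a preassociative algebra.

For $x\in L$ we have $x_K\in S$, $x_{K'}\in S'$ and
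$x.P=\partial(x_K,x_{K'})$. By \eqref{eq:arrow},
$$
(x.P)\succ(y.P)-(y.P)\prec(x.P)=x.(y.P)=(x\tr y).P.
$$
Thus $x\mapsto x.P$ is a homomorphism $L\to T$. The module $K$ contains a
copy of $C^*$, and $C\supseteq C(V)$, so $\g$ acts on $K$ faithfully. Since
$\partial$ is injective, the homomorphism is injective. This proves
Theorem 2.

{\bf Example 2}.
Let $L=\langle e_1,e_2\rangle$ have nonzero products $e_1\tr e_1=e_1$ and
$e_1\tr e_2=\mu e_2$. Its formal group law is
$$
(y_1,y_2)\circ(z_1,z_2)=\bigl(y_1+(1+y_1)z_1,\ y_2+(1+y_1)^\mu z_2\bigr).
$$
So $L$ satisfies a) exactly when $\mu\in\mathbb Z$. If the only nonzero
product is $e_1\tr e_2=e_2$, the law is $(y_1+z_1,\ y_2+e^{y_1}z_2)$, and a)
fails. This algebra and the one with $\mu=1/2$ are the counterexamples of
\cite{Gub26}.

Recall that a pre-Lie algebra is \emph{complete} if all its right
multiplications are nilpotent.

{\bf Corollary 1}.
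If all $D_x$ are nilpotent, then the pre-Lie algebra $L$ embeds into a
finite-dimensional preassociative algebra. For complete $L$, this condition
is also necessary.

{\sc Proof}.
If all $D_x$ are nilpotent, then $\rho(\g)$ is the Lie algebra of a
unipotent group. The stabilizer of $v$ in this group is finite, hence
trivial.

Conversely, let $L$ be complete and satisfy c). The tangent space to the
orbit of $v+z$ is $\{x+x\tr z\mid x\in L\}=L$. So all orbits in $v+L$ are
open, and $G$ acts on $v+L$ simply transitively. A torus acting on an affine
space by affine maps has a fixed point. Hence $G$ has no nontrivial tori and
is unipotent.

The algebra $L$ in Corollary 1 need not be nilpotent. D.~Fried \cite{Fried}
constructed a simply transitive unipotent affine group without translations.
Its pre-Lie algebra has $D_x\neq0$ for all $x\neq0$, so it has no nilpotent
enveloping algebra.

\section{Finite-dimensional enveloping algebra of a post-Lie algebra}

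In this section we solve Problem 2. For a representation $\rho$ of the
double $\dd$ on a space $W$, put
$$
\pi_W(x)=e^{\rho(x_1)}e^{-\rho(x_0)}.
$$

{\bf Theorem 3}.
For a finite-dimensional post-Lie algebra $L$, the following conditions are
equivalent:

a) $L$ embeds into a finite-dimensional postassociative algebra;

b) $e^{D_x}$ is rational in $\pi_W(x)$ for some finite-dimensional
$\dd$-module $W$;

c) $L$ is a subalgebra of a birational post-Lie algebra;

d) $L$ embeds into a matrix algebra $M_r(\Bbbk)$ with a splitting
RB-operator of weight 1.

{\bf Lemma 9}.
Condition a) implies b).

{\sc Proof}.
Let $L\subseteq T$. The map $(y,x)\mapsto y'+x$ is a homomorphism from $\dd$
to the commutator algebra of $\widehat T=T_0\oplus T_1$, and it sends $x_i$
into $T_i$. Let $W=\Bbbk\oplus\widehat T$ be the left regular module of the
unital hull of $\widehat T$. Write $e^{x_i}=1+a_i$ with
$a_i\in T_i[[\xi]]$. Then $\pi_W(x)$ is multiplication by an element $p$
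with $p(1+a_0)=1+a_1$, that is,
$$
a_1-pa_0=p-1.
$$
This is a square linear system for $(a_0,a_1)$, and it is nondegenerate at
$p=1$. So $a_0$ is rational in $p$. Finally, $e^{D_x}$ is the restriction of
conjugation by $1+a_0$ to the copy of $L$ in $T'$.

{\bf Lemma 10}.
Condition b) implies c).

{\sc Proof}.
Adding direct summands to $W$ preserves b). By the theorem of Ado
\cite{Ado}, we may assume that $W$ is faithful and contains the adjoint
module. Let $G$ be the hull of the image of $\g$ under
$x\mapsto(\rho(x_0),\rho(x_1))$, and let $\rho_0,\rho_1\colon G\to\GL(W)$ be
the projections. Let $N$ be the hull of $\rho(\n)$.

By G1, the subspace $\n\subseteq W$ is stable under $\rho_0(G)$. The
resulting representation $\theta$ of $G$ on $\n$ has differential $D_x$ on
$\g$, and
$$
\rho_0(g)\rho(y)\rho_0(g)^{-1}=\rho(\theta(g)y),\qquad y\in\n.
$$
So $G$ acts on $N$ by conjugation through $\rho_0$. The map
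$\pi(g)=\rho_1(g)\rho_0(g)^{-1}$ satisfies
$\pi(gh)=\pi(g)\rho_0(g)\pi(h)\rho_0(g)^{-1}$. Its nonempty fibres are the
cosets $gH$ of the subgroup $H=\{h\mid\rho_0(h)=\rho_1(h)\}$.

By the Campbell---Hausdorff formula, $\pi_W(x)=e^{\rho(\nu(x))}$, where the
series $\nu(x)$ takes values in $\n$ and has linear part $x_1-x_0=(x,0)$.
Thus $\nu$ is an invertible formal change of coordinates. By G1, $\pi(G)$ is
a dense subset of $N$.

By b) and G1, the entries of $\theta$ are rational functions of the entries
of $\pi$. So $\theta(gh)=\theta(g)$ for $h\in H$, which means $\theta(H)=1$.
Hence $H$ acts trivially on $N$.

Let $h\in H$ and $x\in\g$, and put $y=\Ad(h)x$. By G1, $y\in\g$. Conjugation
by $\rho_0(h)=\rho_1(h)$ takes $\rho(x_1-x_0)$ to $\rho(y_1-y_0)$. It also
fixes $\rho(\n)$ pointwise, so $y=x$. By G1 again, $H$ is central in $G$.

The map $G/H\to N$ induced by $\pi$ is the orbit map of a dense free orbit,
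so it is an open embedding. We have obtained a birational triple. Since
$d\pi(x)=\rho(x_1-x_0)$ for $x\in\g$, the injection
$\rho\colon\n\to\Lie N$ is a homomorphism of post-Lie algebras.

{\bf Lemma 11}.
Let $L$ be the post-Lie algebra of a birational triple $(G,N,\pi)$. Put
$\Gamma=N\rtimes G$, $\iota_0(g)=(1,g)$ and $\iota_1(g)=(\pi(g),g)$. There
are a unital coefficient space $C$ such that $G$ acts faithfully on $C^*$,
a $\Gamma$-module $W$, a vector space decomposition $W=K_0\oplus K_1$, and
vectors $u_i\in K_i$ such that, for $i=0,1$:

1) $K_i$ is stable under $\iota_i(G)$ and is a $C$-module for this action;

2) there is a $G$-map $K_i\to C^*$ sending $u_i$ to $1$;

3) $x_iu_{1-i}\in K_i$ for all $x\in\g$.

{\sc Proof}.
For a $\Gamma$-module $M$, let $M^0$ and $M^1$ be the $G$-modules obtained
through $\iota_0$ and $\iota_1$. Define a $C$-arrow to be a composition
$$
K\xrightarrow{\ \gamma\ }M^0\xrightarrow{\ \mathrm{id}\ }M^1
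\xrightarrow{\ \gamma'\ }K',
$$
where $\gamma,\gamma'$ are $G$-maps and all four modules are $C$-modules.
Every $G$-module is a $\Gamma$-module with trivial action of $N$, and then
$M^0=M^1$. So $G$-maps are arrows. For a block matrix of arrows, take the
direct sum of the modules $M$. Thus A1 holds.

The group $\Gamma$ acts on the variety $N$ by $(n,g)n'=n\,{}^gn'$. Here
$\iota_0(G)$ fixes $1$, and $\iota_1(G)$ acts by $\bullet$. Take $U$ and
$\Phi_0$ from Lemma 3. Choose a finite-dimensional $\Gamma$-submodule of
$\Bbbk[N]$ containing the entries of $\Phi_0$, and let $M$ be its dual.

Evaluation at $1$ is a vector $v\in M$ fixed by $\iota_0(G)$. Applying
functionals to the entries of $\Phi_0$ gives a linear map
$\Phi\colon M^1\to\End U$ with $\Phi(gw)=g\Phi(w)$ and $\Phi(v)=1$. Add the
summand $(\det M)^{-1}$ to $M$ and extend $\Phi$ by zero. Then A2 holds for
$V=M^1$.

Put $V'=M^0$. For a $G$-module $B$, the two restrictions of the
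$\Gamma$-module $\Lambda M\otimes B$ are $\Lambda V'\otimes B$ and
$\Lambda V\otimes B$. If both are $C$-modules, the identity map between them
is $C$-realizable in both directions by Lemma 4. Multiplication by $v$ is a
$G$-endomorphism of the first, so it is $C$-realizable on the second. This
gives A3.

Take $C$ from Lemma 7. Since $1\in C^*$ is $C$-realizable, there are a
$\Gamma$-module $W$, a bijective $C$-arrow $P=\gamma'\gamma\colon K\to K'$
passing through $W$, a vector $u\in K$ such that $Pu$ is $G$-fixed, and a
$G$-map $K\to C^*$ sending $u$ to~$1$. Put
$$
K_0=\gamma(K),\qquad K_1=\ker\gamma',\qquad u_0=\gamma(u).
$$
Since $P$ is bijective, $\gamma$ is injective and $W=K_0\oplus K_1$.
Property 1) holds, and so does 2) for $i=0$. Moreover,
$\gamma'(x_1u_0)=x(Pu)=0$, so $x_1u_0\in K_1$.

Interchanging the indices $0$ and $1$ gives a second system of arrows. The
identity map from $M^0$ to $M^1$ is the inverse of one of them. By Lemma 4,
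every $C$-realizable map is therefore also $C$-realizable for the second
system. The same argument now produces $W'=K_0'\oplus K_1'$ satisfying 1),
and a vector $u_1\in K_1'$ satisfying 2) with $x_0u_1\in K_0'$. The module
$W\oplus W'$, with the subspaces $K_i\oplus K_i'$ and the vectors $u_0,u_1$,
has all the required properties.

{\sc Proof of Theorem 3}.
Condition d) implies a) by \S1.2. In view of Lemmas 9 and 10, it remains to
prove d) for a birational algebra $L$.

Take $W=K_0\oplus K_1$ and $u_0,u_1$ from Lemma 11, and let $\rho$ be the
representation of $\dd$ on $W$. Let $S_i\subseteq\End K_i$ be the subalgebra
given by Lemma 8 for $u_i$. Put
$$
A_i=\{a\in\End W\mid aK_i\subseteq K_i,\ \ a|_{K_i}\in S_i,\ \
au_{1-i}\in K_i\},\qquad i=0,1.
$$
These are subalgebras, and $\rho(x_i)\in A_i$ for all $x\in\g$.

An element $a\in A_0\cap A_1$ satisfies $au_i\in K_0\cap K_1=0$. Hence
$a|_{K_i}=0$ for both $i$, and $a=0$. With $r_i=\dim K_i$, we have
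$$
\dim A_i=r_i+r_0r_1+(r_{1-i}^2-r_{1-i}),
$$
so $\dim A_0+\dim A_1=(r_0+r_1)^2$. Therefore $\End W=A_0\oplus A_1$. Let
$R$ be the splitting RB-operator of Example 1.

Define $\varphi(x)=\rho(x_1)-\rho(x_0)$. This is the restriction of $\rho$
to $\n$, so it takes $\{\,,\}$ to the commutator. Also
$R(\varphi(x))=\rho(x_0)$, whence
$$
R(\varphi(x))\varphi(y)-\varphi(y)R(\varphi(x))=\varphi(x\tr y).
$$
If $\varphi(x)=0$, then $\rho(x_0)=0$. Since $K_0$ contains a copy of the
faithful module $C^*$, we get $x=0$. This proves Theorem 3.

{\bf Corollary 2}.
If $\n$ is nilpotent and all $D_x$ are nilpotent, then $L$ embeds into a
matrix algebra with a splitting RB-operator.

{\sc Proof}.
Let $N$ be the unipotent group with Lie algebra $\n$, and let $H$ be the
unipotent group of its automorphisms with Lie algebra $\{D_x\mid x\in L\}$.
The map $x\mapsto(x,D_x)$ identifies $\g$ with the Lie algebra of a closed
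subgroup $G$ of the unipotent group $N\rtimes H$. The group $G\cap H$ is
finite, hence trivial. So the projection $G\to N$ defines a birational
triple whose post-Lie algebra is $L$.

If $\n$ is semisimple, then its derivations are inner. Hence
$x\tr y=\{R(x),y\}$ for a unique RB-operator $R$ of weight 1 on $\n$. Let
$N$ be the simply connected group with Lie algebra $\n$, and let
$G_R\subseteq N\times N$ be the hull of the subalgebra
$\{(R(x),R(x)+x)\mid x\in\n\}$.

{\bf Corollary 3}.
Let $\n$ be semisimple. Then $L$ embeds into a finite-dimensional
postassociative algebra if and only if every $h\in N$ with $(h,h)\in G_R$ is
central in $N$.

{\sc Proof}.
The map $(y,x)\mapsto(y+R(x),x)$ is an isomorphism of $\dd$ onto the direct
product $\n\times\g$. The components of $x_0$ and $x_1$ in $\g$ coincide, so
they cancel in $\pi_W(x)$. Thus $\pi_W(x)$ is the image of
$e^{R(x)+x}e^{-R(x)}$ in a representation of $N$, and every representation
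of $N$ occurs for some $W$.

By G1, condition b) therefore says that, on $G_R$, the function
$(g_0,g_1)\mapsto\Ad(g_0)$ is a rational function of $g_1g_0^{-1}$. The map
$(g_0,g_1)\mapsto g_1g_0^{-1}$ is an orbit map whose stabilizer consists of
the pairs $(h,h)\in G_R$. By G2, condition b) holds if and only if
$\Ad(h)=1$ for all these pairs.

{\bf Example 3}.
Let $\mathfrak b$ be the subalgebra of upper triangular matrices in
$\mathfrak{sl}_n$. Consider the post-Lie algebras given by the splitting
RB-operators for two complements of $\mathfrak b$.

For the strictly lower triangular matrices (the LU-decomposition), the two
subgroups of $\mathrm{SL}_n$ meet trivially. So a finite-dimensional
enveloping algebra exists, as one also sees directly.

For $\mathfrak{so}_n$ (the QR-decomposition), the two subgroups meet in the
diagonal matrices with entries $\pm1$ and determinant 1. So a
finite-dimensional enveloping postassociative algebra exists for $n=2$ and
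does not exist for $n\geq3$.

\end{document}
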